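# Widths of the axial-vector molecules $\Upsilon B_c^-$ and $\eta_bB_c^{*-}$ for arbitrary spin-symmetric forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axial-vector $bb\bar b\bar c$ molecules are studied in the coupled channels $\Upsilon B_c^-$, $\eta_bB_c^{*-}$ and $\Upsilon B_c^{*-}$. The interaction is arbitrary apart from heavy-quark spin symmetry, and the constituent widths are kept to all orders. For the measured thresholds, we prove that an isolated bound state has between one quarter and one half of the $\eta_b$ width. If its tensor partner is unbound, the range narrows to $0.25$–$0.41$ and is optimal. At $m=15710$ MeV and $\Gamma(\eta_b)=10$ MeV this gives $\Gamma=2.5$–$4.2$ MeV, in place of the sum rule estimate $(30\pm4)$ MeV. The width comes from decays to $B_c^{*-}$ and light hadrons, which earlier calculations omitted. In leading-order nonrelativistic QCD with Coulombic mesons, we also bound the sum of all open-flavor widths by $\frac23\Gamma(\eta_b)$, below or above threshold. The mass and existence of the molecule are not predicted.

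## I. Introduction

Hadronic molecules are weakly bound states of ordinary hadrons. Those built of fully heavy mesons are especially simple, because they have no light valence quarks and their binding forces depend only weakly on the quark spins.

Molecules with the content $bb\bar b\bar c$ have been examined in a few works. Agaev, Azizi and Sundu [1] applied QCD sum rules to $\Upsilon B_c^-$ and $\eta_bB_c^{*-}$, assuming equal widths for the two. They found $m=(15800\pm90)$ MeV and $\Gamma=(114\pm17)$ MeV, of which 34 MeV comes from $b\bar b$ annihilation into six open-flavor meson pairs. At the lower limit $m=15710$ MeV the molecule is bound, and these six modes give $\Gamma=(30\pm4)$ MeV. The same authors later treated the tensor partner [2].

Liu and Chen [3] generated a $1^+$ pole by $B_c^*$ exchange, at $15685$–$15725$ MeV depending on the cutoff. Their constituents are stable, so the pole has no width. Four-body quark models find no bound state [4]. Since the binding force is so uncertain, predictions that do not depend on it are needed.

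In this article we determine which widths a bound axial-vector molecule can have, allowing every spin-symmetric potential, local or nonlocal. The exchange of the two $b$ quarks converts $\Upsilon B_c^-$ into $\eta_bB_c^{*-}$, and the molecule then decays through its $\eta_b$ component. Spin symmetry confines the weight of this component to a narrow interval.

Several ingredients are known. The spin decomposition of heavy molecules is standard [5], and the even and odd combinations of $\Upsilon B_c$ and $\eta_bB_c^*$ appear in Ref. [3]. Unstable constituents were treated in Refs. [6,7]. Short-distance annihilation rates [8] were applied to $bb\bar b\bar b$ tetraquarks in Ref. [9]. The new results are the interaction-independent bounds (17), (18) and (23), and the optimality of (18).

Section II sets up the Hamiltonian, and Sec. III discusses dissociation above threshold. Section IV derives the bounds on the annihilation widths. Section V compares the results with earlier predictions.

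## II. Spin structure and spectroscopic parameters of the molecules

There are three $S$-wave channels with $J^P=1^+$:
$$|1\rangle=\Upsilon B_c^-,\qquad |2\rangle=\eta_bB_c^{*-},\qquad |3\rangle=\Upsilon B_c^{*-}.$$
The first threshold is $M_1=15734.9$ MeV. The other inputs [10,11] are
$$\Delta_b=m_\Upsilon-m_{\eta_b}=(61.7\pm2.0)\ {\rm MeV},\qquad \Delta_c=m_{B_c^*}-m_{B_c}=64.5^{+1.7}_{-2.0}\ {\rm MeV},$$
$$\Gamma_\eta\equiv\Gamma(\eta_b)=10^{+5}_{-4}\ {\rm MeV},\qquad \Gamma_\Upsilon=0.054\ {\rm MeV}.$$
We neglect the $B_c^{(*)}$ widths and define
$$\delta=\Delta_c-\Delta_b,\qquad \gamma=\Gamma_\eta-\Gamma_\Upsilon,\qquad \zeta=\delta-i\gamma/2. \tag{1}$$
The central values are $\delta=2.8$ MeV and $|\zeta|=5.7$ MeV. Throughout we use $\Delta_c\ge3|\zeta|$, which holds with a wide margin. Measured from $M_1-i\Gamma_\Upsilon/2$, the complex thresholds form the matrix $\Theta={\rm diag}(0,\zeta,\Delta_c)$.

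At leading order in the inverse quark masses, the forces do not act on the quark spins. Spin enters only through the Pauli principle, so the interaction depends only on the total spin $S_{bb}$ of the two $b$ quarks.

To find the $S_{bb}$ eigenstates, write the spin states of a meson as $|0\rangle$ and $|j\rangle=\sigma_j|0\rangle$, where $\sigma_j$ acts on its $b$ quark. The three channels are then $|j,0\rangle$, $|0,j\rangle$ and $i\epsilon_{jkl}|k,l\rangle/\sqrt2$. The Pauli algebra gives, for $\Sigma=\boldsymbol\sigma_{b_1}\cdot\boldsymbol\sigma_{b_2}$,
$$\Sigma|1\rangle=|2\rangle+\sqrt2|3\rangle,\qquad \Sigma|2\rangle=|1\rangle-\sqrt2|3\rangle.$$
Together with $\Sigma^2=3-2\Sigma$, this shows that there is exactly one state with $S_{bb}=0$:
$$|s\rangle=\tfrac12|1\rangle-\tfrac12|2\rangle-\tfrac1{\sqrt2}|3\rangle. \tag{2}$$

The general spin-symmetric Hamiltonian is therefore
$$H=h+(V_0-V_1)\,|s\rangle\langle s|+\Theta,\qquad h=\frac{\mathbf k^2}{2\mu}+V_1. \tag{3}$$
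Here $\mu$ is the reduced mass, which is common to the three channels within 1%. The potentials $V_0$ and $V_1$ act for $S_{bb}=0$ and $1$. They are arbitrary Hermitian operators, relatively compact with respect to the kinetic energy.

A molecule is a normalized eigenvector $\mathbf F=(F_1,F_2,F_3)$ with eigenvalue $E=-B-ig/2$. Its mass is $m=M_1-B$, and its channel weights are $P_i=\|F_i\|^2$. The imaginary part of $\langle\mathbf F|H|\mathbf F\rangle=E$ gives $g=\gamma P_2$, so that
$$\Gamma=\Gamma_\Upsilon+\gamma P_2. \tag{4}$$
This relation is exact, and implies $\Gamma\le\Gamma_\eta$ for every bound state of $H$.

For $\zeta=0$, the Hamiltonian commutes with the interchange $Z$ of the spin states of the two mesons. The even sector is spanned by $|e\rangle=(|1\rangle+|2\rangle)/\sqrt2$. The odd sector is spanned by $|o\rangle=(|1\rangle-|2\rangle)/\sqrt2$ and $|3\rangle$. Thus
$$H=(H_+\oplus H_-)+\zeta\,|2\rangle\langle2|,\qquad H_+=h, \tag{5}$$
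with $H_\pm$ Hermitian.

The operation $Z$ interchanges the two molecules of Ref. [1]. This explains their equal sum rule masses without requiring two degenerate particles, since a single $Z$ eigenstate couples equally to both currents.

The distances from the molecule to the bottom of each sector are
$$D_\pm=B+\inf{\rm spec}\,H_\pm,\qquad D=\max(D_+,D_-).$$
The operator $h$ also governs the $2^+$ state of $\Upsilon B_c^{*-}$, which has $S_{bb}=1$. Hence $D_+=B-B_T$, where $B_T$ is the tensor binding energy, taken as zero if that state is unbound.

With $\delta_-=\max(0,-\delta)$, we call the molecule **isolated** if
$$2D-\delta_-\ge4|\zeta|,\qquad\text{so that}\qquad \varepsilon\equiv\frac{|\zeta|}{2D-\delta_-}\le\frac14. \tag{6}$$
For the central inputs this means $D\ge11.4$ MeV. It holds, for example, whenever $B\ge11.4$ MeV and one of the two sectors has no bound level.

## III. Dissociation into $\Upsilon B_c^-$ and $\eta_bB_c^{*-}$

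These modes are closed for a bound molecule. Above threshold, the $S$ matrix commutes with $Z$ when $\zeta$ is neglected. A nondegenerate pole then couples with equal strength to channels 1 and 2, so the ratio of the partial widths is the ratio of the decay momenta. This is $1.02$ at $15800$ MeV. The values $(46.9\pm13.3)$ MeV and $(33.3\pm9.5)$ MeV of Ref. [1] are compatible with it.

We do not adopt their absolute size. The propagators in the corresponding three-point correlators of Ref. [1] depend only on $y-x$ or on $x$, and
$$e^{ip'y-ipx}=e^{ip'(y-x)}e^{-iqx},\qquad q=p-p'.$$
Each term is thus a tensor built from $p'$ times a tensor built from $q$. The variable $p^2$ enters only polynomially, through $p'\cdot q$, and the Borel transform in $p^2$ vanishes. This is an instance of an observation by Lucha, Melikhov and Sazdjian [12].

Spin symmetry alone does not fix the dissociation width, and we leave it undetermined.

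## IV. Decays induced by $b\bar b$ annihilation

### A. $\mathcal M\to B_c^{*-}+$ light hadrons

We denote the molecule by $\mathcal M$. By Eq. (4), we have to bound $P_2$.

**An estimate common to both sectors.** Let $F_e$ and $F_o$ be the components along $|e\rangle$ and $|o\rangle$, with weights $P_e$ and $P_o$. Put $\mathbf F_-=(F_o,F_3)$ and $z=\langle F_o|F_e\rangle$. Since $F_2=(F_e-F_o)/\sqrt2$,
$$P_2=\tfrac12\|F_e-F_o\|^2=\tfrac12(1-P_3)-{\rm Re}\,z. \tag{7}$$
Projecting the eigenvalue equation on the two sectors gives
$$\begin{aligned}
A_+&\equiv\langle F_e|H_+-E|F_e\rangle+\tfrac\zeta2P_e=\tfrac\zeta2z^*,\\
A_-&\equiv\langle\mathbf F_-|H_--E|\mathbf F_-\rangle+\tfrac\zeta2P_o=\tfrac\zeta2z.
\end{aligned} \tag{8}$$

Suppose the molecule is isolated, and let $n$ be the weight of the sector with $D_\pm=D$. For that sector ${\rm Re}\,A_\pm\ge(D-\delta_-/2)n$. Hence $n\le\varepsilon|z|\le\varepsilon\sqrt{n(1-n)}$, which gives
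$$n\le\frac{\varepsilon^2}{1+\varepsilon^2}\le\frac1{17},\qquad |z|\le\varepsilon,\qquad P_2\le\frac12+\varepsilon. \tag{9}$$

**The case $D=D_-$.** Here $n=P_o+P_3$, and Eqs. (7) and (9) imply
$$P_2\ge\tfrac12\left(\sqrt{1-n}-\sqrt n\right)^2\ge\tfrac9{34}>\tfrac14. \tag{10}$$

To sharpen the upper bound, put $t=P_2-\frac12$. From Eq. (8) and $g=\gamma P_2$ we get
$${\rm Im}\,A_-=\tfrac\gamma2\left(tn+\tfrac12P_3\right),\qquad |\zeta|^2\,{\rm Re}\,z=2\delta\,{\rm Re}\,A_--\gamma\,{\rm Im}\,A_-.$$
Substituting into Eq. (7), we find for $\delta\ge0$
$$\left(|\zeta|^2-\frac{\gamma^2n}2\right)t=\left(\frac{\gamma^2}8-\frac{\delta^2}2\right)P_3-2\delta\,{\rm Re}\,A_-\le n\left(\frac{\gamma^2}8-2\delta D\right). \tag{11}$$
The coefficient of $t$ is positive because $n\le1/17$. Also $D\ge2|\zeta|\ge\gamma$. Therefore $P_2\le\frac12$ whenever $\delta\ge\gamma/16$, which is $0.6$ MeV for the central inputs.

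**The case $D_+\ge2|\zeta|$.** This covers all remaining isolated states. The eigenvalue equation reads
$$(h+\Theta-E)\mathbf F=|s\rangle\,\xi,\qquad \xi=(V_1-V_0)F_s,\qquad F_s=\textstyle\sum_is_iF_i,$$
where $s_i$ are the coefficients in Eq. (2). Each operator $h+\Theta_i-E$ has a strictly positive real part and can be inverted:
$$F_i=s_i\,(h+\Theta_i-E)^{-1}\xi. \tag{12}$$
All three components are thus generated by one function $\xi$, whatever $V_0$ is.

Let $d\nu(x)$ be the spectral measure of $h+B$ in the state $\xi$. It is supported on $x\ge D_+$, and $P_i=s_i^2\int d\nu/d_i$, with
$$d_1=x^2+\frac{g^2}4,\qquad d_2=(x+\delta)^2+\frac{(\gamma-g)^2}4,\qquad d_3=(x+\Delta_c)^2+\frac{g^2}4.$$
It follows that
$$\rho\equiv\frac{1-P_2}{P_2}=\frac{\gamma-g}g=\frac{\int f\,d\nu/d_2}{\int d\nu/d_2},\qquad f(x)=\frac{d_2}{d_1}+\frac{2d_2}{d_3}. \tag{13}$$
So $\rho$ is an average of $f$ with a positive weight. The interaction affects only that weight.

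For the lower bound on $P_2$, put $\tau=|\zeta|/x\le\frac12$. We have $d_2\le(x+|\zeta|)^2$, $d_1\ge x^2$ and $d_3\ge(x+3|\zeta|)^2$. Consequently
$$f\le(1+\tau)^2+2\left(\frac{1+\tau}{1+3\tau}\right)^2. \tag{14}$$
The right side is convex in $\tau$. It equals $3$ at $\tau=0$ and $2.97$ at $\tau=\frac12$. Thus $\rho\le3$, that is, $P_2\ge\frac14$.

For the upper bound, assume $\delta\ge0$. By continuity, $\rho=f(x)$ at some $x\ge D_+$. At this point $d_2<\rho\,d_1$ and $d_2=(x+\delta)^2+\rho^2g^2/4$. Two ranges of $\rho$ are then excluded:

- If $\rho<1$, then $d_2-\rho d_1\ge(1-\rho)(x^2-\rho g^2/4)>0$, because $\rho g^2=g(\gamma-g)\le\gamma^2/4$ and $x\ge\gamma$.
- If $1\le\rho<1+\delta/x$, then $d_2\ge\rho^2d_1\ge\rho d_1$.

Hence $\rho\ge1+\delta/x$. Dropping the width terms in $d_2/d_1$ and $d_2/d_3$ can then only decrease these ratios, so
$$\rho\ge\frac1{\alpha^2}+\frac2{\beta^2},\qquad \alpha=\frac x{x+\delta},\qquad\beta=\frac{x+\Delta_c}{x+\delta}. \tag{15}$$
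These variables satisfy $\Delta_b\alpha+\delta\beta=\Delta_c$. Hölder's inequality now yields
$$\rho\ge\rho_0\equiv\frac{\left[\Delta_b^{2/3}+(2\delta^2)^{1/3}\right]^3}{\Delta_c^2}\ge1. \tag{16}$$
For the central inputs, $\rho_0=1.429$.

**Result.** Every isolated molecule with $\delta\ge\gamma/16$ satisfies
$$\boxed{\ \frac14\le\frac{\Gamma-\Gamma_\Upsilon}{\Gamma_\eta-\Gamma_\Upsilon}\le\frac12\ } \tag{17}$$
For arbitrary $\delta$, the same holds with $\frac12+\varepsilon$ on the right. If $B-B_T\ge2|\zeta|$ and $\delta\ge0$, then
$$\boxed{\ \frac14\le\frac{\Gamma-\Gamma_\Upsilon}{\Gamma_\eta-\Gamma_\Upsilon}\le\frac1{1+\rho_0}=0.412\ } \tag{18}$$

**Optimality.** Set $V_1=0$. Take any $B>|\delta|$ and any $g\in(0,\gamma)$ for which $(\gamma-g)/g$ lies strictly between the infimum and supremum of $f$ on $x\ge B$. The spectrum of $h$ is $[0,\infty)$, so we can choose $\xi$ to make the average in Eq. (13) equal to $(\gamma-g)/g$.

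Define $\mathbf F$ by Eq. (12) and normalize it. The number
$$\langle F_s|\xi\rangle=\langle\mathbf F|h+\Theta-E|\mathbf F\rangle$$
has a positive real part, and its imaginary part is $(g-\gamma P_2)/2=0$. The potential
$$V_0=-\frac{|\xi\rangle\langle\xi|}{\langle\xi|F_s\rangle} \tag{19}$$
is therefore Hermitian and attractive, and $H\mathbf F=E\mathbf F$.

Now $f\to3$ as $x\to\infty$, while $f(26\ {\rm MeV})=1.437$ at $g=0.410\gamma$. At $m=15710$ MeV, where $B=24.9$ MeV, the ratio in Eq. (18) therefore comes arbitrarily close to $\frac14$ and also reaches $0.410$. The upper limit could be lowered by at most $0.002$.

Some isolation condition is necessary. For $V_0=V_1$ the channels decouple, and there is a nearly degenerate pair of states with widths $\Gamma_\Upsilon$ and $\Gamma_\eta$. Nearly degenerate molecules therefore need not have equal widths.

### B. $\mathcal M\to B_c^-\mu^+\mu^-$

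Liu and Chen proposed this mode for a search [3]. Its partial width is $P_1\Gamma(\Upsilon\to\mu^+\mu^-)$, with $\Gamma(\Upsilon\to\mu^+\mu^-)=1.34$ keV [10].

By Eq. (12), $P_1/P_2$ is an average of $d_2/d_1$. Under the conditions of Eq. (18) we have $\gamma/4\le g\le\gamma/2$, and so
$$1\le\frac{P_1}{P_2}\le\frac{(D_++\delta)^2+(3\gamma/8)^2}{D_+^2}.$$
For $D_+=24.9$ MeV the right side is $1.26$. With the central inputs,
$$\mathcal B(\mathcal M\to B_c^-\mu^+\mu^-)=(1.3\text{–}1.7)\times10^{-4}. \tag{20}$$

### C. $\mathcal M\to B^{(*)}\overline D{}^{(*)}$ and other open-flavor modes

The Hamiltonian (3) omits annihilation of the $\bar b$ with the $b$ quark of the other meson. This process requires the mesons to overlap. It also produces the color-octet pairs that can annihilate into $q\bar q$, as in the six modes of Ref. [1]. We bound it at the quark level.

Let $\phi$ and $\chi$ be the ground-state wave functions of $b_1\bar b$ and $b_2\bar c$, and put
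$$\psi=\phi(\mathbf r)\,\chi(\mathbf r')\,\mathbf F(\mathbf R).$$
Here $\mathbf F$ is any normalized $S$-wave function of the meson separation. The antisymmetrized molecule is
$$\Psi=\frac1{\sqrt2}\left(|C\rangle\psi-|C'\rangle\psi'\right),\qquad |C'\rangle=\frac13|C\rangle+\frac{\sqrt8}3|C_8\rangle.$$
The states $|C\rangle$ and $|C_8\rangle$ are the singlet–singlet and octet–octet color states. The function $\psi'$ is $\psi$ with the positions and spins of $b_1$ and $b_2$ interchanged. The squared norm of $\Psi$ is $\mathcal N=1-\frac13\langle\psi|\psi'\rangle\ge\frac23$.

At leading order in nonrelativistic QCD, annihilation is described by contact operators with the coefficients [8]
$${\rm Im}f_1(^1S_0)=\frac{2\pi}9\alpha_s^2,\qquad {\rm Im}f_8(^1S_0)=\frac{5\pi}{12}\alpha_s^2,\qquad {\rm Im}f_8(^3S_1)=\frac{\pi n_f}6\alpha_s^2.$$
The singlet $^3S_1$ coefficient begins at order $\alpha_s^3$. On a two-particle state, the singlet operator carries a color factor $3$ and the octet operators carry $\frac12$. At equal contact density, the three rates are therefore in the ratio $1:\frac5{16}:\frac{n_f}8$. We take $n_f=4$.

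Let $u$ and $u'$ be $\psi/\phi(0)$ and $\psi'/\phi(0)$ at $\mathbf r=0$, and let $\Pi=|2\rangle\langle2|$. Summing over the two $b$ quarks gives
$$\Gamma_{\rm ann}=\frac{\Gamma_\eta}{\mathcal N}\left[\left\|\Pi\left(u-\tfrac13u'\right)\right\|^2+\frac5{18}\|\Pi u'\|^2+\frac49\|(1-\Pi)u'\|^2\right]. \tag{21}$$
Without overlap, this reduces to $P_2\Gamma_\eta$.

The exchange terms are controlled by
$$\omega\equiv\|u'\|^2=\int d^3R\;w(R)\,|\mathbf F|^2,$$
$$w(R)=\frac1{|\phi(0)|^2}\int d^3r\,d^3r'\,|\phi(\mathbf r)|^2|\chi(\mathbf r')|^2\,\delta^3\!\left(\mathbf R-\tfrac12\mathbf r-\lambda\mathbf r'\right),$$
where $\lambda=m_c/(m_b+m_c)$. For Coulomb wave functions with Bohr radii $a$ and $a'$, one has $\lambda a'=a/2$. The convolution is then independent of the mass ratio:
$$w=e^{-y}\left(1+y+\tfrac13y^2\right)\le1,\qquad y=4R/a.$$

The reduced radial function $U=\sqrt{4\pi}\,R\mathbf F$ obeys $|U(R)|^2\le R\langle\mathbf k^2\rangle$ by the Cauchy–Schwarz inequality. Since $\int_0^\infty Rw\,dR=5a^2/16$, we obtain
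$$\omega\le\min\left\{1,\ \tfrac5{16}a^2\langle\mathbf k^2\rangle\right\}. \tag{22}$$

At this order the annihilation products do not rescatter from a color-singlet spectator. An open-flavor final state therefore requires that the $b\bar c$ pair is not left in the singlet ground state $\chi$. Projecting out that state removes $u$ from Eq. (21). The remaining coefficients are at most $\frac19+\frac5{18}=\frac7{18}$ and $\frac49$, so
$$\boxed{\ \Gamma_{\rm open}\le\frac{4\omega}{9\mathcal N}\,\Gamma_\eta\le\frac23\,\omega\,\Gamma_\eta\le\frac23\,\Gamma_\eta\ } \tag{23}$$
This bounds the sum of all open-flavor modes. It holds for every normalizable $\mathbf F$, and hence also at each instant for a decaying wave packet above threshold.

In a molecule, the relative momentum should not exceed the momentum $1/a$ inside the $\Upsilon$. Then $\omega\le\frac5{16}$ and $\Gamma_{\rm open}\le0.21\,\Gamma_\eta$.

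The bound is moderately sensitive to the meson sizes. For exponential wave functions with unrelated radii, $w\le w(0)=8(1+2\lambda a'/a)^{-3}$. Reducing $a'$ by 30% from its Coulomb value raises the last limit in Eq. (23) to $1.1\,\Gamma_\eta$.

## V. Analysis and final remarks

The table compares our results, for central inputs, with the sum rule predictions. The first three rows refer to the Hamiltonian (3), and the last to Eq. (23).

| Width (MeV) | Ref. [1] | This work |
|---|---|---|
| Total at $m=15710$ MeV, tensor partner unbound | $30\pm4$ | $2.5$–$4.2$ |
| Total, any isolated bound state | – | $2.5$–$5.0$ |
| Total, any bound state | – | $\le10$ |
| Open flavor at $m=15710$ and $15800$ MeV | $30$ and $34$ | $\le6.7$ |

The first row describes the case favored by existing evidence. The model of Ref. [3] is repulsive in the even channel, and lattice QCD finds threshold repulsion in the analogous tensor $J/\psi J/\psi$ channel [13].

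The largest input uncertainty is $\Gamma_\eta$. Varying it from $6$ to $15$ MeV widens the first row to $1.5$–$6.2$ MeV. The sign of $\delta$ is also not firmly established, since the lattice value $\Delta_c=59.1$ MeV [14] would give $\delta=-2.6$ MeV. In that case Eq. (9) gives an upper limit of $6.2$ MeV at $\Gamma_\eta=10$ MeV, and the lower limit is unchanged.

Equations (17) and (18) are exact for the Hamiltonian (3). They do not include spin-dependent forces between the mesons, which are of higher order in the quark velocity, or the overlap terms of Eq. (21). Both become unimportant as the molecule grows large compared with its constituents. For annihilation in the overlap region, Eq. (21) gives the worst-case limit
$$\Gamma_{\rm ann}\le\tfrac32\left[\left(\sqrt{P_2}+\tfrac13\sqrt\omega\right)^2+\tfrac49\omega\right]\Gamma_\eta.$$
This is $1.24\,\Gamma_\eta$ for $P_2=0.412$ and $\omega=\frac5{16}$, still well below the sum rule value.

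We have not shown that the molecule exists, narrowed its mass, or computed its dissociation width above threshold. If it is bound and isolated, its width is a few MeV. It decays mainly to $B_c^{*-}$ and light hadrons, and Eq. (20) gives its branching fraction to $B_c^-\mu^+\mu^-$ at $m=15710$ MeV. A $1^+$ peak below $15735$ MeV with a width near 30 MeV could not be a bound state of the Hamiltonian (3).
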